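\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Heis}{\mathbb H}
\newcommand{\Sph}{\widehat{\mathbb H}}
\newcommand{\Lat}{\mathcal Z}
\newcommand{\Haus}{\mathcal H}
\newcommand{\Norm}[1]{\lVert #1\rVert}
\newcommand{\dimg}{\dim_{\mathbb H}}
\newcommand{\dime}{\dim_{\mathrm{euc}}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\title[The finite range problem on the Heisenberg group]{The Finite Range Problem for Continued Fractions on the Heisenberg Group}
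\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the finite range problem for Heisenberg continued fractions. Every proper fundamental domain for the integer Heisenberg group can be perturbed so that its Gauss map has finite range. However, the boundary of any such domain in $\R^3$ has Euclidean Hausdorff dimension greater than $5/2$, and the constant $5/2$ is sharp. We also show that no proper nearest-integer algorithm on a Heisenberg group has finite range, and obtain a similar dimension gap for Markov partitions of complex hyperbolic geodesic flows.
\end{abstract}

\maketitle

\section{Introduction}

Every string of positive integers occurs in a regular continued fraction
\[ x=\cfrac{1}{a_1+\cfrac{1}{a_2+\cdots}}. \]
For nearest-integer continued fractions in $\R$ or $\C$, some strings are forbidden, but a finite amount of memory suffices to decide which digit may come next. This is the \emph{finite range property}, and it is the usual starting point for the metric theory of a continued fraction algorithm.

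Lukyanenko and Vandehey introduced continued fractions on the Heisenberg group in \cite{LV1}, and identified the combinatorics of the cylinder sets as the main obstacle to understanding their dynamics. They later asked whether the finite range property ever holds in this setting \cite[\S1]{LV3}. In this paper we show that it does, but only for very rough fundamental domains, and we determine how rough they must be.

We work in the Heisenberg group $\Heis=\C^n\times\R$, $n\ge1$, with the group law
\[ (z,t)(z',t')=(z+z',\,t+t'+2\Im(\overline z\cdot z')). \]
The gauge norm, the gauge metric and the Kor\'anyi inversion are
\[ \Norm{(z,t)}=\sqrt[4]{|z|^4+t^2},\qquad d(x,y)=\Norm{x^{-1}y},\qquad
\iota(z,t)=\Big(\frac{-z}{|z|^2+it},\frac{-t}{|z|^4+t^2}\Big). \]
Let $\Lat\subset\Heis$ be a lattice, acting by left translations. The group $\Gamma=\langle\Lat,\iota\rangle$ is its \emph{modular group}.

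\begin{defi}
A \emph{fundamental domain} for $\Lat$ is a measurable set $K$ that meets each orbit exactly once. It is \emph{proper} if $\rad(K):=\sup_{x\in K}\Norm x<1$. Let $[x]\in\Lat$ be determined by $x\in[x]K$. The \emph{Gauss map} $T:K\setminus\{0\}\to K$ is $Tx=[\iota x]^{-1}\iota x$, and the \emph{digits} of $x$ are $a_k=[\iota T^{k-1}x]$.
\end{defi}

\begin{defi}
For a word $w=a_1\cdots a_k$, $k\ge0$, the \emph{cylinder} $C_w\subset K$ is the set of points whose digits begin with $w$. Its \emph{range} is $U_w=T^kC_w$. The domain $K$ has \emph{finite range} if there are only finitely many sets $U_w$ up to Lebesgue null sets (mod $0$).
\end{defi}

The main example is that of \cite{LV1}, where $n=1$ and $\Lat=\Z[i]\times\Z$. Here $\Gamma$ lies in the Picard modular group, so it is discrete, and both the unit cube and the Dirichlet domain are proper.

We write $\bd E$ for the topological boundary of a set $E$. We write $\partial E\subset\bd E$ for its \emph{essential boundary}, the set of points all of whose neighborhoods meet both $E$ and its complement in positive measure. Hausdorff dimension is denoted by $\dimg$ for the gauge metric and by $\dime$ for the Euclidean metric of $\R^{2n+1}$. Our main result is the following.

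\begin{thm}\label{thm:main}
Let $\Lat$ be a lattice with discrete modular group, and let $K$ be a proper fundamental domain for $\Lat$.
\begin{enumerate}
\item If $K$ has finite range, then every open set $W$ that meets $\partial K$ satisfies
\[ \dimg(\partial K\cap W)>2n+1,\qquad \dime(\partial K\cap W)>2n+\tfrac12 \]
(Theorems \ref{thm:equiv} and \ref{thm:gap}).
\item For each $\epsilon>0$ there is a proper fundamental domain $K'$ with finite range that agrees with $K$ outside the $\epsilon$-neighborhood of $\bd K$. It consists of an open set and part of its boundary, and
\[ \dimg\bd K'<2n+1+\epsilon,\qquad \dime\bd K'<2n+\tfrac12+\epsilon \]
(Theorem \ref{thm:exist}).
\item If $K$ has finite range, then $T$ preserves a probability measure whose density is real-analytic on each of finitely many measurable pieces (Theorem \ref{thm:density}).
\end{enumerate}
\end{thm}

Thus, in the setting of \cite{LV1}, the infimum of $\dime\partial K$ over proper domains with finite range is exactly $5/2$, and it is not attained. No open piece of such a boundary is a smooth or Lipschitz surface, or even the graph of a $1/2$-H\"older function. In particular, this applies to any domain all of whose cylinders are full, which is the Markov condition considered in \cite[\S4]{LV1}.

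The question in \cite{LV3} is also posed for Dirichlet domains of arbitrary lattices. That version has a negative answer, with no discreteness assumption.

\begin{thm}\label{thm:dirichlet}
No lattice in $\Heis$ has a proper Dirichlet domain with finite range.
\end{thm}

The proof of Theorem \ref{thm:main} begins by removing the algorithm from the problem. In \S\ref{sec:type} we show that $K$ has finite range exactly when one sees only finitely many pictures on magnifying $K$ by elements of $\Gamma$. Sets with this property form a Boolean algebra. In \S\ref{sec:construction} we construct enough of them to assemble a fundamental domain.

The lower bound, in \S\ref{sec:gap}, has two stages. First, a boundary of gauge dimension at most $2n+1$ would have a piece of finite perimeter, and hence uncountably many points with a vertical tangent hyperplane. Discreteness allows only countably many. Second, the resulting strict inequality places the boundary just above the threshold for a radial projection theorem in $\C^{n+1}$. This turns an arbitrarily small gain in gauge dimension into a gain of $1/2$ in Euclidean dimension.

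The necessary geometry is collected in \S\ref{sec:heis}. In \S\ref{sec:dyn} we discuss invariant densities and apply the dimension gap to geodesic flows (Theorem \ref{thm:flow}).

\subsection{Earlier Work}

The finite range property underlies the work of Nakada \cite{Nakada} and Hensley \cite{Hensley} on Hurwitz continued fractions. It has since been established for other complex algorithms by Abrams \cite{Abrams}, Kalle--S\'elley--Thuswaldner \cite{KST} and Park \cite{Park}, and for algorithms in $\R^3$, the quaternions and the octonions in \cite{LV3}. These results concern Euclidean domains bounded by hyperplanes and spheres, a class preserved by inversion. For the Heisenberg group, the ergodicity results of \cite{LV2} avoid the issue by coding geodesics. We know of no earlier Heisenberg continued fraction with finite range. For base-$b$ expansions, the corresponding domains are the self-similar tiles of Strichartz \cite{Strichartz}.

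That a Markov structure can force a boundary to be irregular was discovered by Bowen \cite{Bowen78} for toral automorphisms; see also \cite{Cawley,HJ}. The first stage of our lower bound is in the spirit of his theorem on quasicircles \cite{Bowen79}.

We borrow several further ideas. Our sets of finite type are related to Cannon's cone types \cite{Cannon} and to the finite type condition of Ngai--Wang \cite{NW}. The construction by successive corrections resembles that of Sinai \cite{Sinai}. In \S\ref{sec:gap} we use the blow-up theorem of Franchi--Serapioni--Serra Cassano \cite{FSSC} and adapt Falconer's implicit method \cite{Falconer}. The relation between Euclidean dimension and projections along complex lines was developed by Dufloux \cite{Dufloux} for limit sets. Lemma \ref{lem:tube} is a complex version of radial projection estimates of Marstrand and Orponen, see \cite{Orponen}.

\section{The Heisenberg Group}\label{sec:heis}

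\subsection{Two Metrics}

Set $Q=2n+2$. We denote left translation by $x$ by $\tau_x$, and the dilations by $\delta_r(z,t)=(rz,r^2t)$. Balls $B(x,r)$ are open gauge balls unless we say otherwise, and $cB$ is the ball concentric with $B$ with $c$ times the radius. Balls are connected, and $B(x,r)$ has Lebesgue measure $\lambda(B(0,1))r^Q$. Hausdorff measures $\Haus^s$ refer to $d$. The symbols $\lesssim$ and $\asymp$ denote inequality and equality up to constant factors.

The following comparison is standard, cf.\ \cite{BRS}.

\begin{lemma}\label{lem:metrics}
In a fixed bounded region of $\Heis$, and for $r\le1$:
\begin{enumerate}
\item $d(x,y)\lesssim|x-y|^{1/2}$.
\item A Euclidean ball of radius $r$ is covered by $O(r^{-1})$ gauge balls of radius $r$.
\item A gauge ball of radius $r$ is covered by $O(r^{-2n})$ Euclidean balls of radius $r^2$. Hence $\dime A\le n+\frac12\dimg A$ for every set $A$.
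\item A fixed gauge sphere is covered by $O(r^{1-Q})$ gauge balls of radius $r$.
\end{enumerate}
\begin{proof}
The first three claims are clear at the origin, and left translations by bounded elements are uniformly bi-Lipschitz affine maps. For the last, the $r$-neighborhood of the sphere lies in a shell of volume $O(r)$.
\end{proof}
\end{lemma}

\subsection{M\"obius Transformations}

We recall some facts from \cite{Goldman,KR}; see also \cite[\S2]{LV1}. The Cayley transform identifies $\Sph=\Heis\cup\{\infty\}$ with the unit sphere in $\C^{n+1}$. It is a real-analytic embedding on $\Heis$ and takes the $t$-axis into a complex line. The group $G=PU(n+1,1)$ acts on the sphere by complex projective maps and contains $\iota$. The stabilizer of $\infty$ consists of the \emph{similarities}, which are generated by left translations, dilations, and unitary rotations of $z$. Every other element of $G$ has the form $\sigma_1\iota\sigma_2$ with $\sigma_1,\sigma_2$ similarities.

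The \emph{pole} of $g\in G$ is $p_g=g^{-1}\infty$. Since $d(\iota x,\iota y)=d(x,y)/(\Norm x\Norm y)$, each $g$ has a metric derivative $g'$, which obeys the chain rule and satisfies
\begin{equation}\label{eq:mobius}
d(gx,gy)^2=g'(x)\,g'(y)\,d(x,y)^2.
\end{equation}
If $p_g=\infty$, then $g'$ is constant. Otherwise $g'(x)$ is a constant multiple of $d(x,p_g)^{-2}$, and we set $g'(p_g)=\infty$. The Jacobian of $g$ is $(g')^Q$.

When $g$ is considered together with a ball $B=B(y,\eta)$, we write $|g|=g'(y)$ and call this the \emph{size} of $g$.

\begin{lemma}\label{lem:distortion}
If $p_g\notin4B$, then $|g|/2\le g'\le2|g|$ on $\overline B$. In this case every ball $B(u,r)\subset B$ satisfies
\[ B(gu,|g|r/2)\subset gB(u,r)\subset B(gu,2|g|r). \]
\begin{proof}
The ratio $d(u,p_g)/d(y,p_g)$ lies in $[3/4,5/4]$ for $u\in\overline B$. The inclusions follow from \eqref{eq:mobius} and the connectedness of balls.
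\end{proof}
\end{lemma}

\begin{defi}
Let $L\ge1$. An \emph{$L$-chart} is a pair $(g,y)\in G\times\Heis$ with $\Norm y\le L$ and $d(y,p_g)\ge1/L$, where $d(y,\infty)=\infty$. Its \emph{center} is $gy$, its \emph{size} is $g'(y)$, and its \emph{normalization} is
\[ \phi_{g,y}=\delta_{1/g'(y)}\,\tau_{gy}^{-1}\,g. \]
\end{defi}

\begin{lemma}\label{lem:finite}
The normalizations of $L$-charts lie in a compact subset of $G$. Consequently, each discrete group $\Gamma\subset G$ has a finite subset $F_L$ with the following property. If $(g,y)$ and $(h,u)$ are $L$-charts in $\Gamma$ whose sizes are within a factor $L$ of each other, and $d(gy,hu)\le Lg'(y)$, then $g^{-1}h\in F_L$.
\begin{proof}
The map $\phi_{g,y}\tau_y$ fixes $0$ and has derivative $1$ there. Its conjugate by $\iota$ is therefore an isometry $R\tau_q$, with $R$ a rotation. Comparing poles gives $\Norm q=1/d(y,p_g)\le L$, which proves the first claim. For the second, the element
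\[ g^{-1}h=\phi_{g,y}^{-1}\,\big(\delta_{1/g'(y)}\,\tau_{(gy)^{-1}hu}\,\delta_{h'(u)}\big)\,\phi_{h,u} \]
lies in a compact set that depends only on $L$.
\end{proof}
\end{lemma}

A \emph{vertical hyperplane} is a set $\{(z,t):\Re(\overline e\cdot z)=c\}$ with $e\neq0$. The two regions it bounds are \emph{vertical half-spaces}. The next lemma has no Euclidean analog, and it is the source of the rigidity in this paper.

\begin{lemma}\label{lem:vertical}
If $g\in G$ maps a non-empty relatively open subset of a vertical hyperplane into a vertical hyperplane, then $g$ is a similarity.
\begin{proof}
Similarities permute the vertical hyperplanes, so it suffices to rule out $g=\iota$. Suppose that $\iota$ maps an open piece of $\Pi$ into $\{\Re(\overline e\cdot z)=c\}$. Then the polynomial identity
\[ -\Re\big((|z|^2-it)\,\overline e\cdot z\big)=c\,(|z|^4+t^2) \]
holds on all of $\Pi$. Comparing powers of $t$ gives $c=0$ and $\overline e\cdot z=0$ on $\Pi$. But a real hyperplane of $\C^n$ cannot lie in a complex hyperplane.
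\end{proof}
\end{lemma}

\section{Finite Range and Finite Type}\label{sec:type}

\subsection{Inverse Branches}

Fix a lattice $\Lat$ with modular group $\Gamma$ and a proper fundamental domain $K$. Put $\rho=\rad(K)$ and $L_0=1/(1-\rho^2)$. Points of $K$ outside the countable set $\Gamma\infty$ have infinitely many digits. For $w=a_1\cdots a_k$ let $g_w=\iota a_1\iota a_2\cdots\iota a_k$. Then
\begin{equation}\label{eq:range}
C_w=g_wU_w,\qquad U_w=\bigcap_{j=0}^k g_{a_{j+1}\cdots a_k}^{-1}K.
\end{equation}
We start with a bounded distortion estimate, cf.\ \cite{Vandehey}.

\begin{lemma}\label{lem:branch}
Let $x\in C_w$, where $w$ has length $k$, and write $x_j=T^jx$. Then $(g_w,x_k)$ is an $L_0$-chart with center $x$ and size $\prod_{j<k}\Norm{x_j}^2\le\rho^{2k}$.
\begin{proof}
The size is given by the chain rule. Let $p_j$ be the pole of $g_{a_1\cdots a_j}$ and put $e_j=1/d(x_j,p_j)$, so that $e_0=0$. We have $p_{j+1}=a_{j+1}^{-1}\iota p_j$. If $p_j\ne\infty$, then
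\[ e_{j+1}=\Norm{x_j}\Norm{p_j}e_j\le\Norm{x_j}\big(\Norm{x_j}e_j+1\big)\le\rho^2e_j+\rho. \]
If $p_j=\infty$, then $e_{j+1}=\Norm{x_j}\le\rho$. By induction, $e_j\le L_0$ for all $j$.
\end{proof}
\end{lemma}

The following is a form of Shimizu's lemma.

\begin{lemma}\label{lem:shimizu}
If $\Gamma$ is discrete, then for each $L$ the sizes of the $L$-charts in $\Gamma$ are bounded.
\begin{proof}
Let $(f,u)$ be an $L$-chart of size $R$. For $a\in\Lat$, the pair $(af,u)$ is an $L$-chart of the same size. So $f^{-1}af\in F_L$ whenever $d(afu,fu)\le R$. Every $\Lat$-orbit meets every ball of radius $2$, so for $R\geq4$ there are $\gtrsim R^Q$ such elements $a$.
\end{proof}
\end{lemma}

\subsection{Sets of Finite Type}

\begin{defi}
Let $\Gamma\subset G$ be discrete. For a ball $B$, put
\[ \Gamma_B=\{g\in\Gamma: g'\le2\text{ on }4B\}. \]
A measurable set $E\subset\Heis$ has \emph{finite type} if, for every ball $B$, there are only finitely many sets $g^{-1}E\cap B$ with $g\in\Gamma_B$, mod $0$.
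\end{defi}

Lemma \ref{lem:distortion} applies to every $g\in\Gamma_B$. The sets of finite type are closed under finite unions, finite intersections and complements. When $\Gamma$ is the modular group of $\Lat$, they are also closed under translation by $\Lat$.

\begin{thm}\label{thm:equiv}
Suppose that the modular group is discrete. A proper fundamental domain has finite range if and only if it has finite type.
\begin{proof}
Suppose that $K$ has finite type. Cover $K$ by finitely many balls $B$ of radius $1/(20L_0)$. Let $u\in U_w\cap B$, and let $g$ be one of the maps $g_{a_{j+1}\cdots a_k}$ in \eqref{eq:range}. By Lemma \ref{lem:branch}, $(g,u)$ is an $L_0$-chart of size at most $1$. Since $4B\subset B(u,1/(4L_0))$, Lemma \ref{lem:distortion} gives $g\in\Gamma_B$. Thus $U_w\cap B$ is either empty or, mod $0$, an intersection of sets from a fixed finite list. So $K$ has finite range.

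Conversely, suppose that $K$ has finite range. Fix $B=B(y,\eta)$, and allow constants to depend on $B$. Let $g\in\Gamma_B$ and $r=|g|$. Take $x\in K\cap gB$ outside $\Gamma\infty$, and put $s_k=\prod_{j<k}\Norm{x_j}^2$. We claim that $s_k\asymp r$ for some $k$. That is, no large digit of $x$ can skip over the scale $r$.

If $r>1$, take $k=0$. Otherwise choose $k$ with $s_{k+1}<r\le s_k$ and put $\theta=r/s_k$. We may assume that $\theta$ is smaller than any given constant, since otherwise we are done. Let $h=g_{a_1\cdots a_k}$, where the $a_j$ are the digits of $x$. By Lemmas \ref{lem:distortion} and \ref{lem:branch},
\[ gB\subset B(x,4\eta r)\subset hB(x_k,8\eta\theta). \]
Put $f=\iota h^{-1}g\in\Gamma$, and choose $u\in B$ at distance at least $\eta/2$ from $p_f$. With $v=h^{-1}gu$, Lemma \ref{lem:shimizu} gives
\[ 1\gtrsim f'(u)=\frac{g'(u)}{h'(v)\Norm v^2}\ge\frac{\theta}{4(\Norm{x_k}+8\eta\theta)^2}. \]
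Hence $\theta\lesssim\Norm{x_k}^2+\theta^2$. Since $\theta$ is small, $\theta\lesssim\Norm{x_k}^2$, which means that $r\asymp s_{k+1}$. This proves the claim.

By the claim and Lemma \ref{lem:finite}, $x$ lies in a cylinder $C_w$ for which $g^{-1}g_w$ belongs to a finite set $F$ that is independent of $g$ and $x$. All cylinders lie in $K$. So $g^{-1}K\cap B$ is, mod $0$, a countable union of sets $fU_w\cap B$ with $f\in F$. There are only finitely many such unions mod $0$.
\end{proof}
\end{thm}

\subsection{Zooming In}

We will need only one further property of the modular group.

\begin{defi}
A discrete group $\Gamma\subset G$ is \emph{conical} if there are $L\geq1$ and a countable set $N$ such that every $x\in\Heis\setminus N$ is the center of $L$-charts in $\Gamma$ of arbitrarily small size.
\end{defi}

In the setting of Theorem \ref{thm:main}, $\Gamma$ is conical with $N=\Gamma\infty$. This follows from Lemma \ref{lem:branch} after translating $x$ into $K$.

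\begin{lemma}\label{lem:zoom}
Let $\Gamma$ be conical. There is a finite family $\mathcal B$ of balls with a common radius $\eta\le1/20$ such that:
\begin{enumerate}
\item The sphere bounding $\frac12B$ misses $N$, for each $B\in\mathcal B$.
\item For each $x\in\Heis\setminus N$ there are pairs $(g,B)\in\Gamma\times\mathcal B$, with $|g|$ arbitrarily small, such that
\begin{equation}\label{eq:zoom}
x\in g(\tfrac14B),\qquad g'\le4|g|\text{ on }4B,\qquad g(4B)\subset B(x,|g|).
\end{equation}
\end{enumerate}
\begin{proof}
Take as centers a finite $1/(160L)$-dense subset of $\overline{B(0,L)}$. All but countably many $\eta\in(1/(40L),1/(20L))$ satisfy (1). If $(g,u)$ is an $L$-chart with center $x$, then $u\in\frac14B$ for some $B\in\mathcal B$. Now $4B\subset B(u,5\eta)$, and \eqref{eq:zoom} follows from Lemma \ref{lem:distortion} applied to $B(u,5\eta)$.
\end{proof}
\end{lemma}

We fix $\mathcal B$, and call a pair $(g,B)$ satisfying \eqref{eq:zoom} a \emph{zoom} at $x$. Together with any point of $B$, such a map $g$ forms an $L'$-chart for a fixed $L'$.

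\section{Domains with Finite Range}\label{sec:construction}

Let $\Gamma$ be conical and fix $s\in(Q-1,Q)$. We will hide the boundary of a ball under small $\Gamma$-images of the balls $\frac12B$, then hide the boundaries of these in the same way, and so on.

\subsection{Small Sets of Finite Type}

\begin{lemma}\label{lem:cover}
Let $O$ be a ball with $\bd O\cap N=\emptyset$. There are finite sets of zooms $(h,B)$ at points of $\bd O$ such that the sets $h(\frac14B)$ cover $\bd O$ and $\sum|h|^s$ is arbitrarily small.
\begin{proof}
By Lemmas \ref{lem:metrics}(4) and \ref{lem:finite}, the number of zooms at points of $\bd O$ with size in $(r,2r]$ is $O(r^{1-Q})$. The sum of $|h|^s$ over all such zooms of size less than $\delta$ is therefore $O(\delta^{s+1-Q})$. The corresponding open sets $h(\frac14B)$ cover the compact set $\bd O$, so finitely many suffice.
\end{proof}
\end{lemma}

\begin{lemma}\label{lem:blob}
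Let $O$ be a ball with $\bd O\cap N=\emptyset$, and let $\epsilon>0$. There is an open set $E\supset O$ of finite type, contained in the $\epsilon$-neighborhood of $O$, with $\Haus^s(\bd E)=0$.
\begin{proof}
For each $B\in\mathcal B$, apply Lemma \ref{lem:cover} to $\frac12B$. We obtain a set $\mathcal C_B$ of zooms $(h,B')$ of size less than $\eta/2$, with $\sum(2|h|)^s\le1/2$. By \eqref{eq:zoom}, each of them satisfies $h(4B')\subset B$ and $h'\le1/2$ on $4B'$. Choose likewise a set $\mathcal C_O$ for $O$, with sizes less than $\min(\epsilon,\eta/2)$.

Form a rooted tree as follows. The children of the root are the elements of $\mathcal C_O$. The children of a vertex $(g,B)$ are the pairs $(gh,B')$ with $(h,B')\in\mathcal C_B$. By induction, $g\in\Gamma_B$ at each vertex $v=(g,B)$. We assign to $v$ the size $|g|$, the open set $O_v=g(\frac12B)$, and the \emph{core} $g(\frac14B)$. The root is given size $1$ and the open set $O$. The ratio of the size of a child to that of its parent lies in $[\kappa,1/2]$ for a fixed $\kappa>0$. By construction,
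\begin{equation}\label{eq:hide}
\bd O_v\text{ is covered by the cores of the children of }v.
\end{equation}

Let $E$ be the union of all the sets $O_v$. The union over a vertex $(g,B)$ and its descendants has the form $gE_B$, where $E_B\subset B$ depends only on $B$. In particular, $E$ lies in the $\epsilon$-neighborhood of $O$.

By \eqref{eq:hide}, each $\overline{O_v}$ lies in $E$. Hence, for every $k\geq1$, the set $\bd E$ is covered by the sets $g\overline B$ with $(g,B)$ in generation $k$. Since $|gh|\le2|g||h|$, the sum of $|g|^s$ over generation $k$ is $O(2^{-k})$. This gives $\Haus^s(\bd E)=0$.

It remains to show that $E$ has finite type. Fix a ball $B_0$ of radius $\eta_0$, and take $g_0\in\Gamma_{B_0}$ such that $g_0B_0$ meets $E$. Put $r=40\eta_0|g_0|/(\kappa\eta)$. There are only finitely many such $g_0$ with $r\ge1$, by Lemma \ref{lem:finite} applied to $g_0$ and the identity. So assume $r<1$.

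Call a vertex \emph{large} if its size exceeds $r$, and \emph{terminal} if it is not large but its parent is. Terminal vertices have size in $(\kappa r,r]$. If $D$ is the union of the finitely many large sets $O_v$, then
\[ E=D\cup\bigcup_{(g,B)\text{ terminal}}gE_B. \]
By \eqref{eq:hide}, each point of $\bd D$ lies in the core of a child $v=(g,B)$ of a large vertex. This child is terminal, because the point is not in $D$. The set $O_v$ contains the ball about that point of radius $\eta|g|/8>5\eta_0|g_0|>\diam g_0B_0$.

It follows that $g_0B_0\subset E$ if $g_0B_0$ meets $\bd D$. The same is clear if $g_0B_0\subset D$. Otherwise the connected set $g_0B_0$ misses $D$, and $g_0^{-1}E\cap B_0$ is a union of sets $g_0^{-1}gE_B\cap B_0$ with $(g,B)$ terminal. When such a set is non-empty, $g_0^{-1}g$ lies in a fixed finite set, by Lemma \ref{lem:finite}. This leaves finitely many possibilities for $g_0^{-1}E\cap B_0$.
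\end{proof}
\end{lemma}

\subsection{Existence Theorem}

\begin{thm}\label{thm:exist}
Part (2) of Theorem \ref{thm:main} holds.
\begin{proof}
We may assume that $\rad(K)+\epsilon<1$, and we take $s<Q-1+\epsilon$. By Lemma \ref{lem:blob} and compactness, $\overline K$ is covered by open sets $E_1,\dots,E_m$ of finite type that lie within $\epsilon/2$ of $K$ and satisfy $\Haus^s(\bd E_i)=0$. We take them small enough that each is disjoint from its other $\Lat$-translates. Define the open set
\[ V=\bigcup_{i=1}^m\Big(E_i\setminus\Lat\big(\overline{E_1}\cup\dots\cup\overline{E_{i-1}}\big)\Big). \]
Only finitely many translates are relevant, and each $\bd E_i$ is Lebesgue null. So $V$ has finite type and $\Haus^s(\bd V)=0$.

The translates of $V$ are disjoint. They cover the complement of the null set $\bigcup_i\Lat\bd E_i$, so the translates of $\overline V$ cover $\Heis$. From each orbit choose the lexicographically least of its finitely many points in $\overline V$. This gives a Borel fundamental domain $K'$ with $V\subset K'\subset\overline V$. It is proper, and it has finite range by Theorem \ref{thm:equiv}. We have $\dimg\bd K'\le s$, and Lemma \ref{lem:metrics}(3) gives $\dime\bd K'\le n+s/2$.

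Finally, $K'$ lies in the $\epsilon$-neighborhood of $K$. If $B(x,\epsilon)\subset K$, write $x=ay$ with $a\in\Lat$ and $y\in K'$, and choose $y_0\in K$ with $d(y,y_0)<\epsilon$. Then $ay_0\in K$, so $a$ is trivial and $x\in K'$. Thus $K$ and $K'$ agree outside the $\epsilon$-neighborhood of $\bd K$.
\end{proof}
\end{thm}

\section{The Dimension Gap}\label{sec:gap}

This section is devoted to the following theorem. With Theorem \ref{thm:equiv}, it gives part (1) of Theorem \ref{thm:main}.

\begin{thm}[Dimension Gap Theorem]\label{thm:gap}
Let $\Gamma$ be conical, let $E$ have finite type, and let $W$ be an open set that meets $\partial E$. Then
\[ \dimg(\partial E\cap W)>2n+1,\qquad\dime(\partial E\cap W)>2n+\tfrac12. \]
\end{thm}

We keep these hypotheses through \S\ref{sec:euclid}.

\subsection{Flat Points}

Call $x$ a \emph{flat point} of $E$ if the sets $\delta_{1/r}(x^{-1}E)$ converge in $L^1_{\mathrm{loc}}$, as $r\to0$, to a vertical half-space with $0$ on its boundary.

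\begin{lemma}\label{lem:flat}
The set $E$ has at most countably many flat points.
\begin{proof}
Let $x\notin N$ be a flat point, with limiting half-space $\Pi^+$ bounded by $\Pi$. Take zooms $(g_k,B)$ at $x$ with sizes tending to $0$, and put $u_k=g_k^{-1}x\in\frac14B$. After passing to a subsequence, we may assume that $B$ is fixed, that $g_k^{-1}E\cap B$ is a fixed set $A$ mod $0$, that $u_k\to u\in B$, and that $\phi_k:=\phi_{g_k,u_k}$ converges to some $\phi\in G$. Note that $\phi u=0$ and $p_\phi\notin4B$.

We have $g_k^{-1}E=\phi_k^{-1}\big(\delta_{1/r_k}(x^{-1}E)\big)$ with $r_k=g_k'(u_k)\to0$. Passing to the limit gives $A=\phi^{-1}\Pi^+\cap B$ mod $0$. So, for every $k$, the map $\sigma_k=g_k\phi^{-1}$ satisfies
\[ \sigma_k^{-1}E\cap\phi B=\Pi^+\cap\phi B\pmod 0. \]
The sets $g_kB$ shrink to $x\in g_1B$. For large $k$, then, $\psi_k=\sigma_1^{-1}\sigma_k$ maps $\phi B$ into itself. Taking essential boundaries above, we see that it maps $\Pi\cap\phi B$ into $\Pi$. By Lemma \ref{lem:vertical}, $\psi_k$ is a similarity. Since $\psi_k(\phi B)$ shrinks to $\sigma_1^{-1}x$, the ratios of the $\psi_k$ tend to $0$ and their fixed points in $\Heis$ tend to $\sigma_1^{-1}x$.

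The maps $\psi_k$ lie in the discrete group $\phi\Gamma\phi^{-1}$. In a discrete group, the fixed point $v\in\Heis$ of a contracting similarity $\psi$ is fixed by every similarity $\chi$. Indeed, the conjugates $\psi^j\chi\psi^{-j}$, $j\ge0$, all have the same ratio and move $v$ by $(\psi')^jd(\chi v,v)$. They therefore lie in a compact set, so there are finitely many of them, and this forces $\chi v=v$.

Hence $\psi_k$ fixes $\sigma_1^{-1}x$ for all large $k$. So $x$ is the unique attracting fixed point of $g_kg_1^{-1}=\sigma_1\psi_k\sigma_1^{-1}$. As $\Gamma$ and $N$ are countable, the lemma follows.
\end{proof}
\end{lemma}

A set has \emph{finite perimeter} if the derivatives of its indicator function along the left-invariant horizontal vector fields are finite measures. The total variation of this horizontal gradient is the \emph{perimeter measure}.

\begin{thm}[Franchi--Serapioni--Serra Cassano \cite{FSSC}]\label{thm:FSSC}
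The perimeter measure of a set of finite perimeter in $\Heis$ is absolutely continuous with respect to $\Haus^{Q-1}$. Almost every point, with respect to the perimeter measure, is a flat point of the set.
\end{thm}

\begin{lemma}\label{lem:infinite}
We have $\Haus^{Q-1}(\partial E\cap W)=\infty$.
\begin{proof}
Suppose not. Let $O$ be a ball centered on $\partial E$ with $\overline O\subset W$, and put $A=E\cap O$. Then $\partial A$ is compact and has finite $\Haus^{Q-1}$ measure. Cover it by finitely many balls $B_i$ of arbitrarily small radii $r_i$, with $\sum r_i^{Q-1}\lesssim1$, and let
\[ \chi=\min_i\,\min\big(1,\,d(\cdot,B_i)/r_i\big). \]
Off $\partial A$, the function $1_A$ is locally constant mod $0$. So $\chi1_A$ agrees almost everywhere with a locally Lipschitz function, whose horizontal gradient has $L^1$ norm $\lesssim\sum r_i^{-1}\lambda(2B_i)\lesssim1$. As the radii shrink, $\chi1_A\to1_A$ in $L^1$. Thus $A$ has finite perimeter.

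The perimeter measure of the open ball $O$ is positive, since otherwise $1_E$ would be almost everywhere constant on $O$. By Theorem \ref{thm:FSSC}, $E$ has uncountably many flat points in $O$. This contradicts Lemma \ref{lem:flat}.
\end{proof}
\end{lemma}

\subsection{A Large Attractor in the Boundary}

\begin{defi}
A \emph{separated system of exponent $s$} consists of a ball $B$ and maps $f_1,\dots,f_m\in\Gamma$ such that $f_i'\le1/2$ on $4B$, the sets $f_i(4B)$ are disjoint subsets of $B$, and $\sum_i(|f_i|/2)^s=1$. Its \emph{attractor} is the non-empty compact set $\Lambda\subset B$ with $\Lambda=\bigcup_if_i\Lambda$.
\end{defi}

\begin{lemma}\label{lem:system}
There are a separated system of exponent $s>Q-1$ on a ball $B$, and a map $g\in\Gamma_B$, such that $g\Lambda\subset\partial E\cap W$.
\begin{proof}
A \emph{picture} is a pair $P=(B,A)$, where $B\in\mathcal B$ and $A=g^{-1}E\cap B$ mod $0$ for some $g\in\Gamma_B$ such that $gB$ meets $\partial E$. There are finitely many pictures. By Lemma \ref{lem:infinite}, each has $\Haus^{Q-1}(\partial A\cap B)=\infty$.

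A \emph{copy} of $P_1=(B_1,A_1)$ in $P$ is a map $h\in\Gamma$ such that
\[ h'\le1/2\text{ on }4B_1,\qquad h(4B_1)\subset B,\qquad h^{-1}A\cap B_1=A_1\pmod0. \]
A composition of copies is a copy. Every sufficiently small zoom $(h,B_1)$ at a point of $(\partial A\cap B)\setminus N$ is a copy of some picture in $P$, because $gh\in\Gamma_{B_1}$.

Draw an arrow from $P$ to $P_1$ if $P_1$ has a copy in $P$. This gives a finite transitive directed graph in which every vertex has an outgoing arrow. Start from a picture given by some $g$ with $gB\subset W$, and follow arrows to a terminal strongly connected component. We reach a picture $P=(B,A)$, again given by some $g$ with $gB\subset W$, with the following property: whenever $P_1$ has a copy in $P$, also $P$ has a copy in $P_1$. Fix one such copy $h_{P_1}$ for each of these $P_1$.

Let $x\in(\partial A\cap B)\setminus N$. Take a small zoom $h$ at $x$, which is a copy of some $P_1$, and put $r=|h|$. Then $f=hh_{P_1}$ is a copy of $P$ in itself, and
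\[ f(4B)\subset B(x,r),\qquad |f|\ge\kappa r, \]
where $\kappa>0$ does not depend on $x$ or $h$. Do this at each such $x$, with $r<\delta$. By the $5r$-covering lemma, we can select disjoint balls $B(x_i,r_i)$ such that the balls $B(x_i,5r_i)$ cover $(\partial A\cap B)\setminus N$. This set has infinite $\Haus^{Q-1}$ measure, so $\sum r_i^{Q-1}\to\infty$ as $\delta\to0$.

For small $\delta$, finitely many of the corresponding maps $f_i$ therefore satisfy $\sum(|f_i|/2)^{Q-1}>1$. They form a separated system of some exponent $s>Q-1$. Each $f_i$ maps the relatively closed set $\partial A\cap B$ into itself, so this set contains $\Lambda$.
\end{proof}
\end{lemma}

\subsection{Radial Projections}

For distinct $u,p\in\C^{n+1}$, let $\ell(u,p;r)$ be the closed Euclidean $r$-neighborhood of the complex line through $u$ and $p$.

\begin{lemma}\label{lem:tube}
Let $\mu,\nu$ be probability measures with disjoint supports on the unit sphere of $\C^{n+1}$. Suppose that both give mass $O(r^\beta)$ to Euclidean balls of radius $r$, where $\beta>2n$. Then there is $\alpha>0$ such that, for all $0<r\le1$ and $M\ge1$,
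\[ (\mu\times\nu)\big\{(u,p):\mu(\ell(u,p;r))>Mr^{2n}\big\}\lesssim M^{-\alpha}. \]
\begin{proof}
For a unit vector $e$, let $\pi_e$ be the orthogonal projection onto the complex hyperplane $e^\perp$. Fix $\sigma\in(0,1)$ with $2n+2\sigma<\beta$. The average over $e$ of Lebesgue measure on $e^\perp$ is unitarily invariant and homogeneous of degree $2n$, so it is a multiple of $|\xi|^{-2}d\xi$. Hence the Sobolev norms of the projections satisfy
\[ \int\Norm{\pi_e\mu}_{H^\sigma}^2\,de\asymp\int_{\C^{n+1}}|\widehat\mu(\xi)|^2(1+|\xi|^{2\sigma})|\xi|^{-2}\,d\xi. \]
The right side is comparable to the sum of the Riesz energies of $\mu$ of orders $2n$ and $2n+2\sigma$ (see \cite[Chapter 3]{Mattila}), and these are finite. The same holds for $\nu$.

Put $\alpha=\sigma/(2n)$ and $1/q=1/2-\alpha$, so that $H^\sigma(e^\perp)$ embeds in $L^q(e^\perp)$. For a large constant $C$, define
\[ \Phi_e(\zeta)=r^{-2n}\mu\{u:|\pi_eu-\zeta|\le Cr\},\qquad\zeta\in e^\perp. \]
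This is a convolution of $\pi_e\mu$ with a kernel of bounded integral. So $\Norm{\Phi_e}_1\lesssim1$ and $\Norm{\Phi_e}_q\lesssim\Norm{\pi_e\mu}_{H^\sigma}$.

Let $X$ be the set of pairs in the statement, with $u$ and $p$ in the respective supports. For $(u,p)\in X$, the directions $e$ with $|\pi_e(u-p)|\le r$ have measure $\gtrsim r^{2n}$. Since $|u-p|$ is bounded below, for each such $e$ the part of the sphere in $\ell(u,p;r)$ projects to within $Cr$ of $\pi_ep$. Thus $\Phi_e(\pi_ep)>M$. Integrating first in $u$, and then using H\"older's inequality, we obtain
\begin{align*}
(\mu\times\nu)(X)&\lesssim\int\int_{\{\Phi_e>M\}}\Phi_e\,d(\pi_e\nu)\,de
\le\int\Norm{\Phi_e}_q\,\Norm{\pi_e\nu}_2\,\big|\{\Phi_e>M\}\big|^{\alpha}\,de\\
&\lesssim M^{-\alpha}\int\Norm{\pi_e\mu}_{H^\sigma}\Norm{\pi_e\nu}_2\,de.
\end{align*}
The last integral is finite by the Cauchy--Schwarz inequality.
\end{proof}
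\end{lemma}

\subsection{Euclidean Dimension of the Attractor}\label{sec:euclid}

Fix a separated system of exponent $s>Q-1$ on $B=B(y,\eta)$. Put $b_i=|f_i|/2$ and $b=\min b_i$. For a word $w=i_1\cdots i_k$, write $f_w=f_{i_1}\cdots f_{i_k}$ and $q_w=(b_{i_1}\cdots b_{i_k})^s$. Then $f_w\in\Gamma_B$, and
\[ b^k\le|f_w|\le2^{-k},\qquad q_w\le|f_w|^s. \]
Adding a letter at either end of $w$ changes $|f_w|$ by a bounded factor. Distinct words give distinct maps, because the $f_i$ are contractions with disjoint images.

The inverses $f_i^{-1}$ map the compact set $\Omega=\Sph\setminus4B$ into itself. We may therefore choose stationary probability measures $\mu$ on $\Lambda$ and $\nu$ on $\Omega$, satisfying
\[ \mu=\sum_iq_i\,(f_i)_*\mu,\qquad\nu=\sum_iq_i\,(f_i^{-1})_*\nu. \]
By \eqref{eq:mobius} and the disjointness of the sets $f_i\Lambda$, there is $c_0>0$ such that
\begin{equation}\label{eq:separation}
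d(f_w\Lambda,\Lambda\setminus f_w\Lambda)\ge c_0|f_w|\quad\text{for all }w.
\end{equation}

\begin{lemma}\label{lem:frostman}
We have $\mu(B(x,r))\lesssim r^s$. Viewed on the unit sphere, $\mu$ and $\nu$ satisfy the hypotheses of Lemma \ref{lem:tube} with $\beta=s-1>2n$.
\begin{proof}
The first claim follows from \eqref{eq:separation} and $\mu(f_w\Lambda)=q_w\le|f_w|^s$.

The inverse maps may have overlapping images, so for $\nu$ we use discreteness instead. The map $J=\iota\tau_y^{-1}$ takes $\Omega$ to the closure of $B^*=B(0,1/(4\eta))$. The conjugate $f_w^*=Jf_w^{-1}J^{-1}$ has its pole at $Jf_wy\notin4B^*$. By the chain rule and \eqref{eq:mobius},
\[ (f_w^*)'(Jp)=|f_w|\,\frac{d(p,y)^2}{d(p,f_wy)^2}. \]
Letting $p\to\infty$ gives $(f_w^*)'(0)=|f_w|$.

For $r<1$, let $\mathcal W_r$ be the set of words $w$ with $|f_w|\le r$ all of whose proper suffixes have size greater than $r$. These words have $|f_w|\asymp r$, and iterating the equation for $\nu$ gives
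\[ J_*\nu=\sum_{w\in\mathcal W_r}q_w\,(f_w^*)_*J_*\nu. \]
By Lemma \ref{lem:finite} for the discrete group $J\Gamma J^{-1}$, a ball of radius $r$ meets only boundedly many of the sets $f_w^*\overline{B^*}$ with $w\in\mathcal W_r$. So $J_*\nu(B(x,r))\lesssim r^s$.

By Lemma \ref{lem:metrics}(2), both $\mu$ and $J_*\nu$ give mass $O(r^{s-1})$ to Euclidean balls of radius $r$. The Cayley transform is bi-Lipschitz on bounded sets, and $J$ is a diffeomorphism of the sphere, so the second claim follows.
\end{proof}
\end{lemma}

\begin{lemma}\label{lem:ballintube}
There are constants $c,C>0$ with the following property. Let $u\in\Lambda$, let $p_0\in\Omega$, and let $w$ be a word. Put $r=|f_w|$ and $p=f_w^{-1}p_0$. Then
\[ \mu\{x:|x-f_wu|\le cr^2\}\le r^s\,\mu\big(\ell(u,p;Cr)\big). \]
\begin{proof}
For small $c$, Lemma \ref{lem:metrics}(1) and \eqref{eq:separation} show that the Euclidean ball on the left meets $\Lambda$ only in $f_w\Lambda$. On that set $\mu$ equals $q_w(f_w)_*\mu$. It therefore suffices to show that $v\in\ell(u,p;Cr)$ whenever $v\in\Lambda$ and $|f_wv-f_wu|\le r^2$.

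The map $\psi=\iota\tau_{Jp_0}^{-1}J$ has its pole at $p_0\notin4B$ and depends continuously on $p_0\in\Omega$. So, uniformly in $p_0$, it is Lipschitz on $B$ in the Euclidean metric and satisfies $\psi'\asymp1$ there. The pair $(\psi f_w,u)$ is then an $L$-chart for a fixed $L$, with pole $p$ and size comparable to $r$. Its normalization $\phi$ satisfies $\phi u=0$ and $\phi p=\infty$.

The $z$-coordinates of $\psi f_wu$ and $\psi f_wv$ differ by $O(r^2)$, so the $z$-coordinate of $\phi v$ is $O(r)$. Also $\Norm{\phi v}\lesssim1$. Thus, on the sphere, $\phi v$ is within $O(r)$ of the $t$-axis. By Lemma \ref{lem:finite}, the maps $\phi^{-1}$ are uniformly Lipschitz on the sphere. Since $\phi^{-1}$ takes the $t$-axis into the complex line through $u$ and $p$, the lemma follows.
\end{proof}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Take the system provided by Lemma \ref{lem:system}. Since $g$ is bi-Lipschitz on $B$ in both metrics, it suffices to estimate the dimensions of $\Lambda$. Lemma \ref{lem:frostman} gives $\dimg\Lambda\ge s>2n+1$.

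Choose letters $i_1,i_2,\dots$ independently with probabilities $q_i$, and let $x\in\Lambda$ be the point that they code, so that $x$ has law $\mu$. Independently, choose $p_0$ with law $\nu$. For $w_k=i_1\cdots i_k$ put
\[ r_k=|f_{w_k}|,\qquad u_k=f_{w_k}^{-1}x,\qquad p_k=f_{w_k}^{-1}p_0. \]
The point $u_k$ depends only on the letters after $i_k$, while $p_k$ depends only on $w_k$ and $p_0$. So $(u_k,p_k)$ has law $\mu\times\nu$.

Round $Cr_k$ up to a power of $2$. Since $b^k\le r_k\le2^{-k}$, there are $O(k)$ possible outcomes. Apply Lemma \ref{lem:tube} to each of them with $M=k^{3/\alpha}$. The total probability of the exceptional events is $O(k^{-2})$. By the Borel--Cantelli lemma and Lemma \ref{lem:ballintube}, almost surely
\[ \mu\{x':|x'-x|\le cr_k^2\}\lesssim k^{3/\alpha}r_k^{s+2n} \]
for all large $k$. We have $r_{k+1}\asymp r_k$ and $k\le\log_2(1/r_k)$. Therefore the lower Euclidean local dimension of $\mu$ is at least $n+s/2$ almost everywhere, and $\dime\Lambda\ge n+s/2>2n+\frac12$.
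\end{proof}

\subsection{Dirichlet Domains}

Recall that a Dirichlet domain for $\Lat$ is the set $\{x:d(x,0)\le d(x,a)\text{ for all }a\in\Lat\}$ with some boundary points removed. Its explicit faces allow us to do without discreteness.

\begin{proof}[Proof of Theorem \ref{thm:dirichlet}]
In this proof, a \emph{sphere} is an image in $\Sph$ of the unit gauge sphere under an element of $G$. Spheres are compact connected real-analytic hypersurfaces, so two distinct spheres meet in a nowhere dense subset of each. The bisector of $0$ and $a$, with $\infty$ added, is a sphere: $\iota$ takes it to the gauge sphere of radius $1/\Norm a$ about $\iota a$. Let $\mathcal S$ be the countable set of $\Gamma$-images of these bisectors.

Suppose that $K$ is a proper Dirichlet domain with finite range. Each of the sets $\partial K$, $\partial C_w$ and $\partial U_w$ lies in a finite union of members of $\mathcal S$, by \eqref{eq:range}. The pairwise intersections of spheres have codimension at least two, and finitely many of them cannot separate $\Heis$. So near some point, $K$ coincides mod $0$ with one side of a sphere $S\in\mathcal S$.

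By the Baire category theorem, we may choose such a point $x\in S$ outside $\Gamma\infty$ and outside all other members of $\mathcal S$. We may also assume that $S$ is not tangent at $x$ to the horizontal distribution, which is non-integrable. Then $x^{-1}S$ is given near $0$ by an equation $\Re(\overline e\cdot z)+O(|z|^2+|t|)=0$ with $e\neq0$. Hence $\delta_{1/r}(x^{-1}S)$ converges locally to a vertical hyperplane $\Pi$ as $r\to0$.

Since $x\notin\Gamma\infty$, induction on $k$ shows that some neighborhood of $x$ meets only finitely many cylinders of length $k$. Near $x$, the indicator function of each is constant mod $0$ on either side of $S$. So one of them, $C_{w_k}$, coincides mod $0$ with $K$ near $x$. The sphere $g_{w_k}^{-1}S$ then has an open piece in $\partial U_{w_k}$. By finite range, it equals a fixed sphere $S'$ along a subsequence.

The point $u_k=g_{w_k}^{-1}x$ lies in $\overline{U_{w_k}}$. By Lemma \ref{lem:branch} and continuity, $(g_{w_k},u_k)$ is an $L_0$-chart of size $r_k\to0$. Along a further subsequence, the normalizations $\phi_k$ converge to some $\phi\in G$. Since $\phi_kS'=\delta_{1/r_k}(x^{-1}S)$, we conclude that $\Pi\cup\{\infty\}=\phi S'$ is a sphere.

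By Lemma \ref{lem:vertical}, the stabilizer of this sphere in $G$ fixes one of its points. The same must then be true of the unit gauge sphere. But the only points of the unit sphere fixed by $(z,t)\mapsto(-z,t)$ are $(0,\pm1)$, and $\iota$ interchanges them.
\end{proof}

\section{Dynamical Consequences}\label{sec:dyn}

\subsection{Invariant Densities}

As in the Euclidean case \cite{Hensley,LV3}, finite range leads to a piecewise analytic invariant density.

\begin{thm}\label{thm:density}
Let $K$ be proper with finite range, and let $V_1,\dots,V_m$ be its distinct ranges of positive measure, mod $0$. Then $T$ preserves a probability measure with density $\sum_j1_{V_j}h_j$, where $h_j$ is real-analytic on a neighborhood of the support of $\lambda|_{V_j}$.
\begin{proof}
Let $Y_j$ be this support, and suppose that $U_w=V_j$ mod $0$. By Lemma \ref{lem:branch}, the pole $p$ of $g_w$ is at distance at least $1/L_0$ from $Y_j$. The Jacobian $(g_w')^Q$ is a constant multiple of $P^{-n-1}$, where $P(x)=d(x,p)^4/(1+\Norm p^4)$, or $P=1$ if $p=\infty$. These are polynomials of degree at most $4$ with uniformly bounded coefficients, and they are uniformly bounded below on $Y_j$. So $|P|\asymp1$ on a fixed neighborhood of $Y_j$ in $\C^{2n+1}$. The Jacobian extends holomorphically to that neighborhood, with modulus $\lesssim\int_{V_j}(g_w')^Q\,d\lambda=\lambda(C_w)$.

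The density of $T^k_*(\lambda|_K)$ is $\sum_w1_{U_w}(g_w')^Q$, where the sum is over words of length $k$. It therefore has the form $\sum_j1_{V_j}h_{j,k}$ with holomorphic functions $h_{j,k}$ that are bounded independently of $k$. By Montel's theorem, a subsequence of the Ces\`aro averages converges locally uniformly. The limit is an invariant density of total mass $\lambda(K)$, which we normalize.
\end{proof}
\end{thm}

\subsection{Geodesic Flows}

Theorem \ref{thm:gap} is not specific to continued fractions. Recall from \cite{Bowen73} that a Markov family for an Anosov flow consists of finitely many rectangles. Each is the closure of its interior in a small smooth disc transverse to the flow.

\begin{thm}\label{thm:flow}
Let $M$ be a closed complex hyperbolic manifold of complex dimension $n+1\ge2$. In any Markov family for the geodesic flow of $M$, the boundary of every rectangle has Hausdorff codimension less than $1/2$ in its disc.
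\begin{proof}
Let $\Gamma\subset G$ be the fundamental group of $M$. Write $G=\Gamma D$ with $D$ compact. Since $\Gamma$ does not fix $\infty$, we may arrange that $\omega0\ne\infty$ for all $\omega\in D$. If $\tau_x\delta_r=g\omega$ with $g\in\Gamma$ and $\omega\in D$, then $(g,\omega0)$ is an $L$-chart for a fixed $L$, with center $x$ and size comparable to $r$. So $\Gamma$ is conical.

Lift the rectangles $R_j$ to the universal cover. Taking endpoints of geodesics identifies each disc diffeomorphically with an open subset of $\Sph\times\Sph$. It identifies $R_j$ with a product $X_j^-\times X_j^+$ of disjoint compact sets with non-empty interior. The Markov property says that $X_i^+$ is a finite union of sets $\gamma X_j^+$ with $X_i^-\subset\gamma X_j^-$, one for each transition from $R_i$ to a lift $\gamma R_j$. Conjugate so that $\infty\in X_1^-$, and choose the other lifts so that $\infty\notin X_j^+$.

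For $x\in X_1^+$, iterating this decomposition gives elements $g_k\in\Gamma$, with $g_0$ the identity, such that $x\in g_kX_{j_k}^+\subset X_1^+$ and $p_{g_k}\in X_{j_k}^-$. The pairs $(g_k,g_k^{-1}x)$ are thus $L'$-charts for a fixed $L'$. Their sizes are bounded, and consecutive sizes are comparable. The geodesic from $\infty$ to $x$ crosses the rectangles $g_kR_{j_k}$ in turn, so $g_k$ leaves every finite set. By Lemma \ref{lem:finite}, the sizes tend to $0$.

Now let $B$ be a ball, $g\in\Gamma_B$ and $x\in X_1^+\cap gB$. One of these charts has size comparable to $|g|$. By Lemma \ref{lem:finite}, $g^{-1}X_1^+\cap B$ is therefore a union of sets $fX_j^+\cap B$, with $f$ in a finite set independent of $g$. So $X_1^+$ has finite type. By Theorem \ref{thm:gap}, the subset $X_1^-\times\partial X_1^+$ of the boundary of $R_1$ has dimension greater than $(2n+1)+(2n+\frac12)$, while the disc has dimension $4n+2$.
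\end{proof}
\end{thm}

\subsection{Further Questions}

Our construction controls the dimension of $\bd K'$, but not the topology of $K'$. In particular, we have not shown that the forward orbit of the boundary cuts $K'$ into finitely many connected components. This is part of the \emph{serendipity} condition of \cite{LV3}, which is equivalent to finite range for the Euclidean domains studied there.

\begin{question}
Can the domain in Theorem \ref{thm:exist} be chosen to be a topological ball, and to be serendipitous?
\end{question}

\begin{question}
Does part (1) of Theorem \ref{thm:main} remain true when the modular group is not discrete?
\end{question}

\end{document}
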